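\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\SL{\mathrm{SL}}
\newcommand\word[1]{\mathtt{#1}}

\title{Probabilistic Finite Automaton Emptiness is\\ Undecidable with Four States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every rational cutpoint strictly between 0 and 1, we construct a fixed probabilistic finite automaton (PFA) with 4 states whose Emptiness Problem is undecidable when the starting distribution is the input. The previous bound was 7 states. For a suitable computable cutpoint, even 3 states suffice, and this is optimal. The case of 3 states with a rational cutpoint remains open.

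We also treat small input alphabets: 6 states suffice with three symbols, and 8 states suffice with two symbols, where the previous bound was 18. The proofs are direct reductions from two-counter machines.
\end{abstract}

\tableofcontents

\section{Probabilistic finite automata (PFA)}

A probabilistic finite automaton reads a word and changes its state at random, with probabilities that depend on the current state and symbol. Every word is thus accepted with some probability. The \emph{PFA Emptiness Problem} asks whether this probability exceeds a given \emph{cutpoint} for some word. The problem is undecidable in general, but decidable for two states \cite[Theorem~7 and Corollary]{claus}. We study where the transition occurs.

\subsection{Formal problem definition}

A PFA with $d$ states consists of a stochastic matrix $M_\sigma\in\Q^{d\times d}$ for each symbol $\sigma$ of a finite alphabet, a starting distribution $\pi\in\Q^d$ (a row vector), and the indicator vector $f\in\{0,1\}^d$ of the accepting states. The word $w=\sigma_1\ldots\sigma_n$ is accepted with probability
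\[
\phi(w)=\pi M_{\sigma_1}\cdots M_{\sigma_n}f .
\]
\begin{quote}
\textsc{PFA Emptiness} with cutpoint $\lambda$. Is there a word $w$ with $\phi(w)>\lambda$?
\end{quote}
The \emph{weak} version asks for $\phi(w)\ge\lambda$. The \emph{value} of the PFA is $\sup_w\phi(w)$. We call a PFA \emph{fixed} if only $\pi$ is part of the input, and \emph{positive} if all entries of all $M_\sigma$ are positive.

\subsection{Statement of results}

Undecidability is due to Nasu and Honda \cite{nasu}; Condon and Lipton \cite{condon} found a different proof. Bounds on the number of states were obtained by Claus \cite{claus}, Blondel and Canterini \cite{blondel}, Hirvensalo \cite{hirvensalo}, and most recently by Rote \cite{rote}, who reached 7 states and asked whether five or even three states are possible. Table~\ref{tab} compares these bounds with ours.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|l|}
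\hline
 & states & symbols & matrices & cutpoint\\
\hline
Theorem~\ref{thm:four} & 4 & a constant & fixed & any rational\\
Theorem~\ref{thm:three} & 3 & a constant & fixed & one computable number\\
Theorem~\ref{thm:small}a & 6 & 3 & fixed & any rational\\
Theorem~\ref{thm:small}b & 8 & 2 & fixed & any rational\\
\hline\hline
Rote \cite{rote} & 7 & 4 & input & $1/7$\\
 & 7 & 5 or 6 & fixed & $1/7$\\
 & 18 & 2 & input & $1/18$\\
 & 28 & 2 & fixed & $1/28$\\
Hirvensalo \cite{hirvensalo} & 25 & 2 & input & $1/25$\\
Blondel, Canterini \cite{blondel} & 46 & 2 & input & $1/46$\\
Claus \cite{claus} & 9 & 9 & input & $1/9$\\
\hline
\end{tabular}
\caption{Undecidable cases of PFA Emptiness. The figures for \cite{rote} are from the arXiv version, whose Theorem~1b has 6 fixed matrices and whose abstract states 5. Rote also obtains 6 states with 4 or 5 symbols if $f$ may be fractional.}
\label{tab}
\end{table}

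\begin{theorem}\label{thm:four}
For every rational $\lambda$ with $0<\lambda<1$, PFA Emptiness with cutpoint $\lambda$ is undecidable for a fixed positive PFA with 4 states and a single accepting state.
\end{theorem}

\begin{theorem}\label{thm:three}
There are a computable real number $\lambda\in(0,1)$ and a fixed positive PFA with 3 states and a single accepting state for which PFA Emptiness with cutpoint $\lambda$ is undecidable. For the same PFA, it is undecidable whether two given rational starting distributions have the same value.
\end{theorem}

\begin{theorem}\label{thm:small}
For every rational $\lambda$ with $0<\lambda<1$, PFA Emptiness with cutpoint $\lambda$ is undecidable for a fixed positive PFA with a single accepting state and
\begin{enumerate}
\item[\rm(a)] 6 states and 3 input symbols, or
\item[\rm(b)] 8 states and 2 input symbols.
\end{enumerate}
\end{theorem}

In our instances no word has $\phi(w)=\lambda$. Hence all three theorems hold for the weak version as well.

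Theorem~\ref{thm:three} is optimal. For two states and a rational cutpoint, there is Claus's algorithm. In general, the acceptance probabilities of a two-state PFA with one accepting state form the orbit of a point under rational affine maps of $[0,1]$. The closed convex hull of the orbit is the smallest invariant closed interval containing the point. Its endpoints solve a linear program, so the value is a computable rational number, which can be compared with any irrational computable cutpoint.

\subsection{Contributions of this paper and relations to other problems}

The bounds in \cite{blondel,claus,hirvensalo,rote} encode the Post Correspondence Problem (PCP) and test equality of two words by the square of a difference. This takes six dimensions. Halava and Salo \cite{pcp4} have recently proved the PCP undecidable for four pairs. This can save a symbol in those constructions, but it does not change the dimension. With three matrices in place of four, Rote's count for a binary alphabet would give 13 states.

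The closest recent work is by Quartz, Shevchenko, De Sterck, and Liu \cite{mortality}. They prove that $uMv=0$ is undecidable for products $M$ of a fixed family of 5798 integer $2\times2$ matrices. By squaring this expression and applying Lemma~\ref{lem:simplex} below, one can deduce undecidability for 4 states in the \emph{weak} version, and for 5 states in the standard version, where one more coordinate is needed for a small positive margin. Theorem~\ref{thm:four} saves this state by a different construction, which does not use \cite{mortality}.

Theorems~\ref{thm:three} and~\ref{thm:small} use an idea of \cite{mortality}: a counter is stored in a number with a periodic expansion, so that it can be read without being destroyed. The new ingredients are a convex version of this mechanism in the plane, and a reduction of the alphabet that \emph{adds} a constant number of states. The reduction used in \cite{hirvensalo,rote} multiplies the number of states by roughly the alphabet size.

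Unlike Rote's seven-state matrices, ours are not claimed to be doubly stochastic.

\subsection{Two-counter machines}\label{sec:machines}

We use the following normal form. A machine has a finite set of \emph{moves} and a successor relation $s\to s'$. Each move $s$ has a set $J_s\subseteq\{1,2\}$ and an update $\delta_s\in\{0,\pm e_1,\pm e_2\}$, where $\delta_s=-e_i$ is allowed only if $i\in J_s$. A pair of counters $c\in\mathbb N^2$ \emph{fits} $s$ if $J_s$ is exactly the set of nonzero coordinates of $c$. Different successors of a move have different sets $J$. A \emph{run} is a sequence of configurations $(s_j,c_j)$ in which $c_j$ fits $s_j$, $s_j\to s_{j+1}$, and $c_{j+1}=c_j+\delta_{s_j}$. It is determined by its first configuration. An ordinary program is brought into this form by taking the pairs (instruction, $J$) as moves.

By Minsky's theorem \cite[Chapter~14]{minsky}, for every partial computable function $\psi$ some two-counter program transforms $(2^x,0)$ into $(2^{\psi(x)},0)$, and runs forever if $\psi(x)$ is undefined. This gives two fixed machines.

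\begin{itemize}
\item The \emph{acceptor} has a start move $s_0$ with $J=\{1\}$ and a halting move $s_h$ with $J=\emptyset$, update $0$, and no successor. It is undecidable, given $n\ge1$, whether the run from $(s_0,(n,0))$ reaches $s_h$.
\item The \emph{enumerator} has one distinguished infinite run and a move $s_*$ with $J=\{1\}$ and update $0$, such that $H=\{\,n\mid (s_*,(n,0))\text{ occurs in the run}\,\}$ is undecidable.
\end{itemize}
For the enumerator, list an undecidable recursively enumerable set computably and without repetition as $x_0,x_1,\ldots$. The function $x_i\mapsto x_{i+1}$ is partial computable. We iterate it, starting from $x_0$, and execute $s_*$ between the iterations.

\section{From affine maps to automata}

A PFA with $d+1$ states is a family of affine maps of a $d$-dimensional simplex into itself. The first lemma finds such a simplex for any family that contracts strongly enough. It plays the role of Turakainen's conversion \cite{turakainen} in the earlier proofs. All norms are maximum norms.

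\begin{lemma}[Simplex Lemma]\label{lem:simplex}
Let $\lambda\in(0,1)$ be rational, and let $g_\sigma$ be finitely many rational affine maps of $\R^d$ whose linear parts have norm at most $\delta:=\min(\lambda,1-\lambda)/(2d^4)$. Let $F$ be a nonconstant rational affine function and $\Omega\subset\R^d$ a bounded set. Then there are positive rational stochastic matrices $M_\sigma$ of size $d+1$, a rational $\kappa>0$, and a rational affine map $\pi$ that sends $\Omega$ to probability distributions, such that
\[
\pi(P)M_{\sigma_1}\cdots M_{\sigma_n}e_1=\lambda+\kappa F\bigl(g_{\sigma_n}\circ\dots\circ g_{\sigma_1}(P)\bigr).
\]
\end{lemma}

\begin{proof}
Scale $F$ so that its largest linear coefficient has absolute value 1, and replace the corresponding coordinate by $F$. The linear parts of this coordinate change and its inverse have norm at most $d$. So we may assume that $F(P)=P_1$ and that the norms are at most $d^2\delta$. Define
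\[
\pi_1=\lambda+\kappa P_1,\qquad
\pi_j=\tfrac{1-\lambda}d+\kappa P_j\ \ (2\le j\le d),\qquad
\pi_{d+1}=\tfrac{1-\lambda}d-\kappa\textstyle\sum_jP_j .
\]
These are the barycentric coordinates of a simplex $\Delta$, on which $\kappa\|P\|\le1$. They are positive if $\kappa\|P\|<\min(\lambda,1-\lambda)/d^2=2d^2\delta$. For $P\in\Delta$ we have $\kappa\|g_\sigma(P)\|\le d^2\delta+\kappa\|g_\sigma(0)\|$. Thus, for small $\kappa$, the interior of $\Delta$ contains $\Omega$ and all sets $g_\sigma(\Delta)$. Let row $j$ of $M_\sigma$ be $\pi(g_\sigma(P^j))$, where $P^j$ is the $j$-th vertex of $\Delta$. Then $\pi(g_\sigma(P))=\pi(P)M_\sigma$.
\end{proof}

The second lemma provides a finite control without any extra state. Each control state gets its own tiny region of the simplex, and these regions are in convex position. Fix a directed graph with $N$ vertices (loops allowed), a target vertex $v_*$, a nonzero direction $a\in\Q^d$ with $d\ge2$, and $\eta>0$. We call a point \emph{stray} if it has the form
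\[
\tau(a+e),\qquad 1\le\tau\le3N^2,\quad\|e\|\le\eta .
\]

\begin{lemma}[Control Lemma]\label{lem:control}
For these data and rational $\lambda\in(0,1)$, there is $\eps>0$ with the following property. Label the edges by rational affine maps of $\R^d$ whose coefficients have absolute value at most $\eps$, and let $F\ne0$ be a rational linear form. Then there is a fixed positive PFA with $d+1$ states, a single accepting state, and the edges as input symbols, and there is a rational $\kappa>0$, such that from any vertex $v$ and rational point $P$ with $\|P\|\le\eps$ one can compute a starting distribution with
\[
\phi(w)=\lambda+\kappa F(P_w)\quad\text{for all words $w$.}
\]
If $w$ is a walk from $v$ to $v_*$, then $P_w$ is the image of $P$ under the successive labels of $w$. Otherwise, $P_w$ is the image of a stray point under the labels of some walk, possibly empty, that ends in $v_*$.
\end{lemma}

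\begin{proof}
Let the vertices be $1,\ldots,N$, and let $T$ be a rational linear bijection with $Te_2=a$. For a small rational $\omega>0$, we give vertex $j$ the affine coordinate system
\[
C_j(x)=T\bigl(\omega(x_1-j),\ 2(x_2-2jx_1+j^2),\ x_3,\ldots,x_d\bigr).
\]
The origin of system $i$ is $(i,i^2,0,\ldots,0)$. In system $j\ne i$ it has the coordinates $2(i-j)^2(a+e)$, where $\|e\|\le\eta/2$ if $\omega$ is small. By continuity, there is $\eps_1>0$ such that $\|C_i(x)\|\le\eps_1$ implies that $C_j(x)$ is stray for all $j\ne i$. In this case we say that $x$ \emph{sits at} $i$.

An edge from $i$ to $j$ with label $g$ acts as $C_j^{-1}\circ g\circ C_i$. If $\eps\le\eps_1$ is small enough, this map sends every point that sits at any vertex to a point that sits at $j$, and its linear part has norm at most $\delta$. We apply Lemma~\ref{lem:simplex} with the function $F\circ C_{v_*}$ and start at $C_v^{-1}(P)$.

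Let $w'$ be the longest suffix of $w$ that is a walk ending in $v_*$. Unless $w$ is a walk from $v$ to $v_*$, the point sits at a vertex different from the first vertex of $w'$ when $w'$ begins. It is then stray in the coordinates of that first vertex.
\end{proof}

\section{Proof of Theorem~\ref{thm:four} (four states)}

We work in $\R^3$. A number is stored as a point on a convex curve in a plane. A block of the input guesses this number, and the third dimension is used to check the guess and to write the next number at the same time.

\subsection{Step 1: One increasing counter}

We represent the counters of the acceptor by an integer $n=2^{c_1}3^{c_2}5^j$, where $j$ counts the steps. Whether the counters fit a move $s$ depends only on $n\bmod6$. The move multiplies $n$ by
\[
\rho_s=5\cdot2^{\delta_{s,1}}3^{\delta_{s,2}}\in\{5,10,15,\tfrac52,\tfrac53\}.
\]
Let $\Theta$ be the set of reciprocals of these five numbers, so that $\Theta\subset(0,1)$. Let $b\in(0,1)$ be the 30th power of a small rational number. All powers of $b$ below are then rational.

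For $\theta\in\Theta$, the \emph{$\theta$-code} of an integer $n$ with \emph{bonus} $e\in(0,\frac12]$ is the point
\[
(x,y)=\bigl(b^{(1-\theta)n}(1+e),\ b^n\bigr).
\]
A point $(x,y)$ is \emph{$\theta$-dead} if $y>0$ and $x<y^{1-\theta}$.

\subsection{Step 2: Equality detection}

For a point $(x,y)$ and an integer guess $g$, let
\begin{equation}\label{eq:score}
e'=b^{\theta g}x-(1-\theta)y-\theta b^g .
\end{equation}

\begin{lemma}[Equality Detection Lemma]\label{lem:detect}
Let $b$ be small enough.
\begin{enumerate}
\item If $(x,y)$ is a $\theta$-code of $n$ with bonus $e$, and $g=n$, then $e'=b^ne$.
\item If $(x,y)$ is a $\theta$-code of $n$, and $g\ne n$, then $e'<0$.
\item If $(x,y)$ is $\theta$-dead, then $e'<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a code, $e'=(1+e)G-M$, where $G=b^{(1-\theta)n+\theta g}$ and $M=(1-\theta)b^n+\theta b^g$. This gives the first statement. If $g>n$, then $M/G\ge(1-\theta)b^{-\theta}$. If $g<n$, then $M/G\ge\theta b^{-(1-\theta)}$. For small $b$ both bounds exceed 2, which gives the second statement. The third follows from $b^{\theta g}x<(b^g)^\theta y^{1-\theta}$ and the inequality between the weighted geometric and arithmetic means.
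\end{proof}

\subsection{Step 3: Checking and writing with three coordinates}

A \emph{node} is a triple $v=(s,\theta,r)$ of a move $s$, a number $\theta\in\Theta$, and a residue $r\in\{1,\ldots,6\}$ that fits $s$. Write $\rho=\rho_s$. Let $\chi=0$ if $s=s_h$, and $\chi=1$ otherwise. We define
\begin{align*}
D_v&=\operatorname{diag}\bigl(b^{\rho-1},\ b^{\rho-1+\theta},\ b^{\rho}\bigr),\\
\mathrm{In}_v(x,y)&=D_v^{\,r}\,\bigl(\chi-(1-\theta)y,\ x,\ 1\bigr),\\
\mathrm{Out}_v(A,B,C)&=(A+B-\theta C,\ C).
\end{align*}
A \emph{block} applies $\mathrm{In}_v$, then $D_v^6$ some number $k\ge0$ of times, and then $\mathrm{Out}_v$. Its guess is $g=r+6k$. Substitution shows that it maps $(x,y)$ to
\begin{equation}\label{eq:block}
(x',y')=\bigl(b^{(\rho-1)g}(\chi+e'),\ b^{\rho g}\bigr),
\end{equation}
with $e'$ from \eqref{eq:score}. Since $(\rho-1)g=(1-1/\rho)\rho g$, Lemma~\ref{lem:detect} has the following consequences.

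\begin{itemize}
\item Let $\chi=1$. A $\theta$-code of $n$ with the correct guess $g=n$ becomes a $(1/\rho)$-code of $\rho n$. A code with a wrong guess becomes $(1/\rho)$-dead, and so does a $\theta$-dead point.
\item Let $\chi=0$. Then $x'>0$ for a code with the correct guess, and $x'<0$ for a code with a wrong guess or a dead point.
\end{itemize}

\subsection{Step 4: Adding the control}

The vertices of our graph are the nodes and a target $v_*$. Each node $v=(s,\theta,r)$ has a loop labelled $D_v^6$. For every node $v'=(s',1/\rho_s,r')$ with $s\to s'$, there is an edge from $v$ to $v'$ labelled $\mathrm{In}_{v'}\circ\mathrm{Out}_v$. If $s=s_h$, there is an edge from $v$ to $v_*$ labelled $(A,B,C)\mapsto(b(A+B-\theta C),0,0)$.

We apply Lemma~\ref{lem:control} with $a=(-1,0,1)$, $\eta=1/3$, and $F(A,B,C)=A$. Since $\rho>1$ and $r\ge1$, all coefficients of the labels tend to 0 as $b\to0$, so a small $b$ is admissible. For the input $n$ of the acceptor, we start at the node $v_0=(s_0,\frac15,r)$ with $r\equiv2^n\pmod6$. The starting point is the image under $\mathrm{In}_{v_0}$ of the $\frac15$-code of $2^n$ with bonus $\frac12$. Its norm is at most $2b^{2/3}$, independently of $n$.

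A walk from $v_0$ to $v_*$ is a sequence of blocks that ends with the halting move. By Step~3, it has $F>0$ if all guesses are correct, and $F<0$ otherwise. A correct guess is congruent to $r$, so the counters fit the move. Hence a walk with correct guesses exists if and only if the acceptor halts.

For every other word, we must follow a stray point. Stray points lie in the cone $\{A+|B|<0,\ C>0\}$, on which $F<0$. Each $D_v$ maps this cone into itself, and $\mathrm{Out}_v$ maps it to points with $x<0<y$. If $v$ belongs to the halting move, then $F<0$. Otherwise the point is dead, it stays dead, and again $F<0$ at the end. This proves Theorem~\ref{thm:four}. \qed

\paragraph{History of ideas.}
Comparing block lengths by an inequality between means goes back at least to Daviaud et al.\ \cite{daviaud}. What saves dimensions here is that the result $e'$ of the comparison has no coordinate of its own. It becomes the bonus of the next code, and the single coordinate $b^{\rho g}$ serves both in the comparison and in the next code.

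\section{Proof of Theorem~\ref{thm:three} (three states)}

In the plane, the counters will be stored in the linear form that is evaluated at the end. Accordingly, the input word describes the run of the enumerator from right to left. We denote this run by $(s_j,c_j)_{j\ge0}$.

\subsection{Step 1: Encoding the counters}

Let $B\ge32$ be a large power of 2, and let
\[
\mu_1=\frac1B,\qquad\mu_2=\frac1{3B},\qquad z(c)=\frac{\mu_1^{c_1}\mu_2^{c_2}}B,\qquad q_s=\mu_1^{\delta_{s,1}}\mu_2^{\delta_{s,2}} .
\]
With $z_j=z(c_j)$ we have $z_{j+1}=q_{s_j}z_j$.

\begin{lemma}\label{lem:gap}
If $z=z(c)$ and $w=z(c')$ with $c\ne c'$, then $(z-w)^2>2z^3$.
\end{lemma}

\begin{proof}
We show $(w/z-1)^2>2z$. This is clear unless $\frac12\le w/z\le2$. In that case $w/z=B^i3^j$ with $j=c_2-c_2'\ne0$. This fraction differs from 1, and its denominator is at most $2\cdot3^{|j|}$. Moreover, $B^{-1-|j|}\ge\min(z,w)\ge z/2$. Hence $(w/z-1)^2\ge9^{-|j|}/4\ge B^{-|j|}/4\ge Bz/8>2z$.
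\end{proof}

\subsection{Step 2: The maps and the control}

For a small rational $\gamma\in(0,1)$, we define
\begin{gather*}
f_z(X,Y)=2zX-(1+z)Y,\qquad S_w(X,Y)=(wX,w^2Y),\\
T_s(X,Y)=(1+\gamma\xi,\ 1+2\gamma\xi+\gamma Y),\quad\text{where }\xi=-q_sX-\tfrac12(1-q_s)Y .
\end{gather*}
Substitution gives the identity that drives the simulation:
\begin{equation}\label{eq:round}
f_z\bigl(S_zT_s(P)\bigr)=z^2\bigl(1-z+\gamma f_{q_sz}(P)\bigr).
\end{equation}

The vertices of the graph are the moves and a source vertex. A move $s$ has a loop labelled $S_{\mu_i}$ for each $i\in J_s$. For $s\to s'$ there is an edge \emph{from $s'$ to $s$}, and there is an edge from the source to $s_*$. Every such edge into $s$ is labelled $S_{z(1_s)}\circ T_s$, where $1_s\in\{0,1\}^2$ is the indicator vector of $J_s$. A \emph{round} consists of an edge into $s$ followed by loops. The possible rounds into $s$ act precisely as the maps $S_{z(c)}\circ T_s$ for the pairs $c$ that fit $s$.

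We apply Lemma~\ref{lem:control} with $v_*=s_0$, $a=(0,1)$, $\eta=1/(6N)$, $F=f_{z_0}$, and with $\frac12$ in place of $\lambda$. The labels are admissible if we first choose $B$ large and then $\gamma$ small. For the input $n$, we start at the source with the point
\[
P_n=(\zeta,\zeta^2/2),\qquad\zeta=z(n,0).
\]

Stray points satisfy $10X^2\le Y\le4N^2$. Together with $P_n$, they lie in the region $\Pi=\{X^2\le2Y,\ Y\le4N^2\}$, which is preserved by $S_w$ for $0<w\le1$. On $\Pi$ we have $\xi^2\le CY$ for a constant $C$ that does not depend on $\gamma$. For $(X,Y)\in\Pi$, the image $(X',Y')=T_s(X,Y)$ therefore satisfies
\begin{equation}\label{eq:inside}
Y'-X'^2-(X'-1)^2=\gamma Y-2\gamma^2\xi^2\ge0
\end{equation}
and $Y'\le2$, if $\gamma$ is small. In particular, $T_s$ preserves $\Pi$.

\subsection{Step 3: The cutpoint}

Let
\[
\lambda_i=\sum_{j\ge i}\gamma^{j-i}(z_iz_{i+1}\cdots z_j)^2(1-z_j).
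\]
These numbers are computable, and they satisfy
\begin{equation}\label{eq:lambda}
\lambda_i=z_i^2(1-z_i+\gamma\lambda_{i+1}),\qquad z_i^2-z_i^3\le\lambda_i\le1.1\,z_i^2 .
\end{equation}
The cutpoint is $\lambda=\frac12+\kappa\lambda_0$, with $\kappa$ from Lemma~\ref{lem:control}. Thus $\phi(w)-\lambda$ has the sign of $f_{z_0}(P_w)-\lambda_0$.

\subsection{Step 4: Correctness}

For every input word, the final point has the form
\[
S_{w_0}T_{s'_0}\,S_{w_1}T_{s'_1}\cdots S_{w_{j-1}}T_{s'_{j-1}}(P),
\]
where $j\ge0$ and $s'_0\to s'_1\to\cdots$ begins with $s_0$. Either $P=P_n$ and $s'_{j-1}=s_*$, or $P$ is the image of a stray point under loops. In the second case $10X^2\le Y$ still holds for $P$.

Let $i$ be the first index with $w_i\ne z_i$, or $i=j$ if there is none. For $k<i$, the pair $c_k$ fits $s'_k$. Since the machine is deterministic, induction gives $s'_k=s_k$. By \eqref{eq:round} and \eqref{eq:lambda},
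\begin{equation}\label{eq:telescope}
f_{z_0}(P_w)-\lambda_0=\gamma^i(z_0\cdots z_{i-1})^2\,\bigl(f_z(Q)-\lambda_i\bigr),
\end{equation}
where $z=z_i$ and $Q=S_{w_i}T_{s'_i}\cdots S_{w_{j-1}}T_{s'_{j-1}}(P)$. There are three cases.

\emph{Case A: $i<j$.} Then $Q=S_{w_i}(X',Y')$ for a point that satisfies \eqref{eq:inside}. Hence
\[
f_z(Q)\le2zw_iX'-w_i^2Y'\le z^2-(z-w_iX')^2-(w_iX'-w_i)^2\le z^2-\tfrac12(z-w_i)^2 .
\]
By Lemma~\ref{lem:gap}, this is less than $z^2-z^3\le\lambda_i$.

\emph{Case B: $i=j$ and $P$ comes from a stray point.} Then $f_z(Q)\le2zX-10X^2\le z^2/10<\lambda_i$.

\emph{Case C: $i=j$ and $P=P_n$.} Then $s_{j-1}=s_*$, and $z=z(n',0)$ for some $n'\in H$. We have $f_z(Q)=2z\zeta-(1+z)\zeta^2/2$. If $n'=n$, this equals $z^2(3-z)/2>\lambda_i$. Otherwise $z\ge B\zeta$ or $z\le\zeta/B$, and $f_z(Q)\le2z^2/B<\lambda_i$.

Every $n'\in H$ arises in Case~C for some word. So there is a word with $\phi(w)>\lambda$ if $n\in H$, and all words have $\phi(w)<\lambda$ if $n\notin H$.

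Finally, words that follow the run for $j$ rounds have $\phi(w)\to\lambda$ as $j\to\infty$, by \eqref{eq:telescope}. Thus the value is exactly $\lambda$ for $n\notin H$, and larger for $n\in H$. Comparing $n$ with one fixed $n_0\notin H$ proves the second statement of Theorem~\ref{thm:three}. \qed

\section{Proof of Theorem~\ref{thm:small} (small alphabets)}

The plan is to express many $2\times2$ matrices as products of two generators. A few extra coordinates then force the input to spell out only these products.

\subsection{Step 1: A reachability problem for matrices of determinant 1}

The next lemma is a variant of the theorem of \cite{mortality}, where the determinants are $\pm p$. We need determinant 1, so we give a proof. It follows their method, with one prime for each counter.

\begin{lemma}\label{lem:sl2}
There are a multiple $m$ of 6, matrices $M_1,\ldots,M_k$ in $\Gamma:=\SL_2(\Z[1/m])$, and an integer column vector $v$, such that the following is undecidable: given a nonzero integer row vector $u$, is $uMv=0$ for some product $M$ of these matrices?
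\end{lemma}

\begin{proof}
Number the moves of the acceptor $1,\ldots,N$, and take a prime $p>\max(2N+1,3)$. In this proof, let
\[
m=6p,\qquad K=m^4,\qquad \mu_1=(2p)^2,\qquad\mu_2=(3p)^2,\qquad z(c)=\mu_1^{c_1}\mu_2^{c_2}.
\]
For $q_s=z(\delta_s)$, the number $K/q_s$ is a perfect square and a multiple of $m$. We use the following fractional linear maps, written for the argument $2s+x$:
\begin{align*}
2s+x&\mapsto2s+x/\mu_i&&\text{for $i\in J_s$ (a loop),}\\
2s+x&\mapsto2s'+h_s\Bigl(\frac{x/z(1_s)-1}{K/q_s}\Bigr)&&\text{for $s\to s'$ (an exit),}
\end{align*}
where $h_s(x)=x/(1+(K/q_s-K)x)$. All divisors are squares, so these maps are given by matrices in $\Gamma$.

Let $\mathcal O$ be the ring of rationals with denominator coprime to $m$. Integer translations, $h_s$, and their inverses preserve $\mathcal O$. A division by an integer cannot bring a point of $\Q\cup\{\infty\}$ into $\mathcal O$. Hence a point that has left $\mathcal O$ never returns.

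We encode $(s,c)$ by $2s+z(c)/(1-Kz(c))$. Consider more generally a point $2s+x$ with $x=z(c')/(1-Kz(c))$ and $0\le c'\le c$. Then $x\equiv0$ or $1\pmod p$. A map that belongs to a different move sees an argument that is neither 0 nor 1 modulo $p$, and the point leaves $\mathcal O$. A loop of $s$ decreases $c'_i$ by one, and it stays in $\mathcal O$ if and only if $c'_i\ge1$. An exit of $s$ can stay in $\mathcal O$ only if $z(c')/z(1_s)$ lies in $\mathcal O$ and is $\equiv1\pmod m$, which means $c'=1_s$. Starting from $c'=c$, the loops can achieve this if and only if $c$ fits $s$. With $z=z(c)$, the exit then produces
\[
2s'+h_s\Bigl(\frac{q_sz}{1-Kz}\Bigr)=2s'+\frac{q_sz}{1-Kq_sz},
\]
which is the code of $(s',c+\delta_s)$.

The residue modulo $p$ determines the move, and $s_h$ has no loops. Therefore the code $x_1$ of $(s_h,(0,0))$ is reachable from the code $x_0$ of $(s_0,(n,0))$ if and only if the acceptor halts. Let the $M_j$ be the transposed matrices of our maps, and let $u$ and $v$ be nonzero integer multiples of $(x_0,1)$ and $(1,-x_1)^T$.
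\end{proof}

\subsection{Step 2: Two generators}

Let
\[
A=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad V=\begin{pmatrix}1&1/m\\0&1\end{pmatrix},\qquad B=VA .
\]
Then $A^3$ is the identity. For a word $w$, let $[w]$ be the product obtained by substituting $A$ for $\word a$, and $B$ for $\word b$ and for $\word c$.

\begin{lemma}\label{lem:generate}
\begin{enumerate}
\item Every $g\in\Gamma$ is a product of exactly $L$ conjugates of $V$, for all large $L$.
\item Every $g\in\Gamma$ equals $[w]$ for a word $w\in\{\word b,\word{ab},\word{aab}\}^*$ of any large length, and for a word $w\in\{\word{ab},\word{aaab},\word{aaaaab}\}^*$ of any large even length.
\end{enumerate}
\end{lemma}

\begin{proof}
The monoid generated by $V$ and $AVA^{-1}$ contains their $m$-th powers $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. The product of these has order 6, so the monoid is a group, and it contains $\SL_2(\Z)$. It also contains
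\[
V\begin{pmatrix}1&0\\-m&1\end{pmatrix}V=\begin{pmatrix}0&1/m\\-m&0\end{pmatrix},
\]
and hence $\operatorname{diag}(m,1/m)$. By conjugation it contains all elementary matrices over the Euclidean ring $\Z[1/m]$, so it is $\Gamma$.

Each of the two sets of words in the lemma yields the matrices $A^jVA$ for $j=0,1,2$. Writing $g(VA)^{-1}$ as a product of $V$ and $AVA^{-1}$ shows that these three matrices also generate $\Gamma$ as a monoid.

It remains to control the lengths. The group $\Gamma$ is perfect: the commutator of $\operatorname{diag}(2,\frac12)$ with an upper elementary matrix triples its entry, 3 is a unit, and lower elementary matrices are conjugate to upper ones. Give monoid generators of $\Gamma$ positive integer weights with greatest common divisor~1. The total weights of the products equal to the identity are closed under addition. Let $e$ be their greatest common divisor. The weight modulo $e$ is then a well-defined homomorphism from $\Gamma$ onto $\Z/e$, so $e=1$. Hence the identity, and with it every element, has representations of all large weights. We apply this with weight 1 for the conjugates, and with weights $1,2,3$ for the words.
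\end{proof}

\subsection{Step 3: Blocks with two settings}

We use the following heads $h^0,h^1$, slots $s^0,s^1$, and fillers.
\begin{center}
\begin{tabular}{|l|ll|ll|l|}
\hline
&$h^0$&$h^1$&$s^0$&$s^1$&fillers\\
\hline
three symbols&$\word{aaab}$&$\word{cbbb}$&$\word{ab}$&$\word{bb}$&$\{\word b,\word{ab},\word{aab}\}^*$\\
two symbols&$\word{aab\,aab\,aaaaab}$&$\word{aab\,bab\,ababab}$&$\word{aaab}$&$\word{abab}$&$\{\word{ab},\word{aaab},\word{aaaaab}\}^*$\\
\hline
\end{tabular}
\end{center}
The matrix $G=[s^1][s^0]^{-1}$ is $V$ in the first case and $AVA^{-1}$ in the second.

\begin{lemma}\label{lem:blocks}
There are $L$ and fillers $u_{j,0},\ldots,u_{j,L}$ for $1\le j\le k$, all of the same length, such that the \emph{blocks}
\[
W_j^e=h^e\,u_{j,0}\,s^e\,u_{j,1}\,s^e\cdots s^e\,u_{j,L}\qquad(e=0,1)
\]
satisfy $[W_j^0]=1$ and $[W_j^1]=M_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generate}, we can write $[h^0][h^1]^{-1}M_j=\prod_{i=1}^Lp_iGp_i^{-1}$, with the same $L$ for all $j$. Choose the fillers so that the prefix of $W_j^0$ before the $i$-th slot has product $p_i$, and so that $[W_j^0]=1$. Then
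\[
[W_j^1]=[h^1][h^0]^{-1}\Bigl(\prod_{i=1}^Lp_iGp_i^{-1}\Bigr)[W_j^0]=M_j .\qedhere
\]
\end{proof}

Switching a product of conjugates by a single bit is in the spirit of Barrington's theorem \cite{barrington}. The point here is that $W_j^0$ and $W_j^1$ differ at the same positions for every $j$. At each of them, $W_j^0$ has an $\word a$. Let $I$ be the set of these positions, measured from the first one, so that $0\in I$.

\subsection{Step 4: Forcing the input to consist of blocks}

Repeat the word $W_1^0\cdots W_k^0$, of length $\ell$, periodically in both directions, with one copy starting at position 1. Let $T_t=1$ if position $t\in\Z$ holds a $\word b$, and $T_t=0$ otherwise.

For an input word $w$ of length $n$, let $w_t=1$ if its $t$-th symbol is not $\word a$. Let $q_t=1$ if $t$ is a \emph{trigger}. With three symbols, this means that the $t$-th symbol is $\word c$. With two symbols, it means that the symbols $t-1$ and $t$ are both $\word b$. All other $w_t$ and $q_t$ are 0. For an integer $\beta\ge|I|+3$, let
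\[
\alpha=\sum_{i\in I}\beta^i,\qquad\tau=\sum_{t\le0}T_t\beta^t,\qquad
E(w)=\tau+\sum_{t=1}^n(w_t-\alpha q_t)\beta^t-\beta^n\tau .
\]

\begin{lemma}\label{lem:force}
If $E(w)\ne0$, then $|E(w)|>\beta^{-\ell}$. If $E(w)=0$, then $w$ is a concatenation of blocks. Conversely, $E(w)=0$ for every concatenation of words of the form $W_1^{e_1}\cdots W_k^{e_k}$.
\end{lemma}

\begin{proof}
The first statement holds because $(\beta^\ell-1)\tau$ is an integer.

Expand $E$ in powers of $\beta$. The coefficients are integers of absolute value at most $|I|+1$, so $E=0$ if and only if they all vanish. For the exponents $t\le0$, this says that $T_t=T_{t-n}$. The factor $\word{aaa}$ (three symbols) or $\word{baabaab}$ (two symbols) occurs exactly once per block in the periodic word. Hence $n$ is a multiple of the block length.

Let $\mathcal W=\{t\mid w_t=1\}$ and $\mathcal T=\{t\in[1,n]\mid T_t=1\}$. For the exponents $t\ge1$, the condition says:
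\begin{equation}\label{eq:cover}
\text{$\mathcal W$ is the disjoint union of $\mathcal T$ and the sets $t+I$, where $t$ ranges over the triggers.}
\end{equation}
A block $W_j^1$ contains exactly one trigger, namely at the first position where it differs from $W_j^0$, and there are no other triggers in a concatenation of blocks. This proves the last statement. For the second statement, it suffices to show that \eqref{eq:cover} allows triggers only at this position of a block.

\emph{Three symbols.} Since $0,1,2\in I$, a trigger $t$ is the beginning of a factor $\word{aaa}$ of the periodic word. So it is the first position of a block.

\emph{Two symbols.} All elements of $I$ are even, and $0,4,6\in I$. The only odd position of a block that belongs to $\mathcal T$ is position 3. Among any three consecutive even positions in $[1,n]$, one belongs to $\mathcal T$. By \eqref{eq:cover}, a trigger belongs neither to $\mathcal T$ nor to a set $t+(I\setminus\{0\})$ for a trigger $t$.

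Suppose that a trigger $t$ is odd. Then $t+4,t+6\in\mathcal W$, and $t+7\le n$ because $n$ is even. If $t+3$ or $t+5$ is in $\mathcal T$, then $t+4$ or $t+6$ is a trigger, which is impossible. Otherwise $t+7\in\mathcal T$ is a trigger, which is also impossible. So every trigger $t$ is even, and so are all elements of $t+I$. The odd position $t-1\in\mathcal W$ must then belong to $\mathcal T$. Thus $t$ is position 4 of a block.
\end{proof}

\subsection{Step 5: The automaton}

Let $u$ be the input of Lemma~\ref{lem:sl2}, and let $\sigma=\beta^{-\ell}/\|u\|$. While reading $w$, we maintain
\[
x_t=x_{t-1}/\beta+w_t-\alpha q_t\quad\text{with }x_0=\tau,\qquad\text{and}\qquad y_t=x_t^2-\sigma^2\beta^{-2t}.
\]
Then $\beta^n(x_n-\tau)=E(w)$. We also maintain the three monomials $\omega_1^2,\omega_1\omega_2,\omega_2^2$ in the entries of the row vector
\[
\omega=(m/\beta)^t\,u\,[\text{first $t$ symbols of $w$}]\,/\,\|u\| .
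\]
These monomials are transformed linearly, with coefficients of order $\beta^{-2}$.

With three symbols, $d_t=w_t-\alpha q_t$ depends only on the current symbol, and
\[
y_t=y_{t-1}/\beta^2+2d_tx_{t-1}/\beta+d_t^2 .
\]
So each symbol acts as an affine map on 5 coordinates.

With two symbols, we add the coordinates $p=w_t$ and $z=w_tx_t$, for a total of 7. The symbols act as follows:
\begin{align*}
\word a:\ (p,x,z,y)&\mapsto(0,\ x/\beta,\ 0,\ y/\beta^2),\\
\word b:\ (p,x,z,y)&\mapsto\bigl(1,\ x',\ x',\ y/\beta^2+2(x-\alpha z)/\beta+1+(\alpha^2-2\alpha)p\bigr),
\end{align*}
where $x'=x/\beta+1-\alpha p$.

In both cases, the linear parts on $(x,y)$ or $(p,x,z,y)$ are lower triangular, with diagonal entries in $[0,1/\beta]$. We first choose $\beta$ large. Then we rescale these coordinates to make the entries below the diagonal as small as we wish. Now the norm condition of Lemma~\ref{lem:simplex} holds. The maps do not depend on $u$, and the starting points form a bounded set.

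We apply the lemma with $F=-(y-2\tau x+\tau^2)-(\omega v)^2$, which is an affine function of the coordinates. After reading $w$,
\[
\beta^{2n}F=\sigma^2-E(w)^2-\bigl(m^nu[w]v\bigr)^2/\|u\|^2 .
\]
The number $m^nu[w]v$ is an integer. By Lemma~\ref{lem:force} and the choice of $\sigma$, we get $F>0$ if $E(w)=0$ and $u[w]v=0$, and $F<0$ otherwise. By Lemmas~\ref{lem:blocks} and~\ref{lem:force}, the matrices $[w]$ with $E(w)=0$ are exactly the products of $M_1,\ldots,M_k$, since we can select one factor in each period. Theorem~\ref{thm:small} now follows from Lemma~\ref{lem:sl2}, with $5+1$ and $7+1$ states. \qed

\section{Outlook}

For computable cutpoints, the smallest number of states with an undecidable Emptiness Problem is 3. For rational cutpoints it is 3 or 4, and we have not been able to decide which. The cutpoint in Theorem~\ref{thm:three} is an infinite series over the run of a machine, and there is no reason to expect it to be rational. A rational cutpoint would apparently require a construction in which this series telescopes.

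On the other hand, an algorithm for three states would solve an open problem. The \emph{target discounted-sum problem} \cite{tds} asks, after normalization, whether $t=(1-\mu)\sum_{i\ge0}a_i\mu^i$ for some sequence of digits $a_i\in\{0,1\}$, where $t$ and $\mu\in(0,1)$ are given rationals. Its decidability is unknown; see \cite{stochtds}.

\begin{proposition}
If PFA Emptiness with cutpoint $1/2$ is decidable for 3 states, then the target discounted-sum problem is decidable.
\end{proposition}

\begin{proof}
Only the case $\mu<\frac12$ and $0\le t\le1$ is nontrivial. The representable numbers then form a Cantor set. The answer is negative if and only if $t$ lies in the image of the open interval $(\mu,1-\mu)$ under some composition of $x\mapsto\mu x$ and $x\mapsto\mu x+1-\mu$.

Represent an interval $(x_1,x_2)$ by the point $(x_1+x_2,\,x_1x_2)$. The two maps act affinely on these points, and $F=-(x_1-t)(x_2-t)$ is an affine function that is positive exactly when $t$ lies in the interval. A composition of $k$ maps has a linear part of norm at most $2\mu^k$. For large $k$, we take these compositions as input symbols and apply Lemma~\ref{lem:simplex}. We run the algorithm once for each image of $(\mu,1-\mu)$ under fewer than $k$ maps.
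\end{proof}

We have made no attempt to reduce the alphabets in Theorems~\ref{thm:four} and~\ref{thm:three}. It would be interesting to know whether four states suffice with a binary alphabet.

\begin{thebibliography}{99}
\bibitem{barrington} D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$. \emph{J. Comput. System Sci.} 38 (1989), 150--164.
\bibitem{stochtds} N. Bertrand, P. Ghorpade, S. Rajasekaran, S. Rubin, and M. Y. Vardi. The stochastic target discounted-sum problem. arXiv:2609.03670, 2026.
\bibitem{blondel} V. D. Blondel and V. Canterini. Undecidable problems for probabilistic automata of fixed dimension. \emph{Theory Comput. Syst.} 36 (2003), 231--245.
\bibitem{tds} U. Boker, T. A. Henzinger, and J. Otop. The target discounted-sum problem. In \emph{LICS 2015}.
\bibitem{claus} V. Claus. The $(n,k)$-bounded emptiness-problem for probabilistic acceptors and related problems. \emph{Acta Informatica} 16 (1981), 139--160.
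\bibitem{condon} A. Condon and R. J. Lipton. On the complexity of space bounded interactive proofs. In \emph{FOCS 1989}.
\bibitem{daviaud} L. Daviaud, M. Jurdzi\'nski, R. Lazi\'c, F. Mazowiecki, G. A. P\'erez, and J. Worrell. When is containment decidable for probabilistic automata? In \emph{ICALP 2018}. arXiv:1804.09077.
\bibitem{pcp4} V. Halava and V. Salo. The Post Correspondence Problem with four pairs. arXiv:2612.09469, 2026.
\bibitem{hirvensalo} M. Hirvensalo. Improved undecidability results on the emptiness problem of probabilistic and quantum cut-point languages. In \emph{SOFSEM 2007}.
\bibitem{minsky} M. L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{nasu} M. Nasu and N. Honda. Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata. \emph{Information and Control} 15 (1969), 250--273.
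\bibitem{mortality} T. Quartz, I. O. Shevchenko, H. De Sterck, and J. Liu. Mortality is undecidable for $2\times2$ integer matrices. arXiv:2611.06562, 2026.
\bibitem{rote} G. Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. In \emph{MFCS 2025}, LIPIcs 345, 86:1--86:18. arXiv:2412.05198.
\bibitem{turakainen} P. Turakainen. Generalized automata and stochastic languages. \emph{Proc. Amer. Math. Soc.} 21 (1969), 303--309.
\end{thebibliography}

\end{document}
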